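\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\law}{law}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Th}{\mathbf{\Theta}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Spread-out Furstenberg sets: a direct entropy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the optimal dual Furstenberg estimate of Cohen, Shmerkin, Wang and Zakharov for spread-out configurations, in every dimension and codimension. The proof does not pass through the sticky case, and it needs neither additive combinatorics nor an induction on the exponent. Its tools are basic entropy inequalities and a commutator identity in the spirit of the high entropy method of Einsiedler and Katok. One inequality covers both Frostman and Katz--Tao sets, with polynomial dependence on the spread-out constant.
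\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns dual Furstenberg sets in which the planes through each point are \emph{spread-out}: at most locations and scales, they do not cluster near a pencil. Orponen and Shmerkin \cite{OS26} introduced this condition and obtained the sharp estimate when the point set is almost Ahlfors regular, or \emph{sticky}. Building on their theorem, Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} obtained the estimate for general Frostman and Katz--Tao sets, stated as Theorem \ref{thm:CSWZ} below. Our purpose is to prove the general estimate directly. No result from either paper is used.

\subsection{Furstenberg estimates and restricted projections}

Suppose that an $s$-dimensional family of lines passes through each point of a $t$-dimensional planar set, where $s,t>0$. Ren and Wang \cite{RW} showed that the lines together have dimension at least
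\[
\min\Bigl\{s+t,\ \frac{3s+t}{2},\ s+1\Bigr\}.
\]
The middle term is attained by lattice examples, whose direction sets do not branch over long ranges of scales. The same phenomenon underlies the examples of Kaufman and Mattila \cite{KM} of large exceptional sets in Marstrand's projection theorem.

Spread-outness excludes these examples. Under this hypothesis the middle term disappears, and the corresponding bound holds for $k$-planes in $\R^d$ \cite{CSWZ}. One consequence is that Marstrand's theorem holds for every Ahlfors regular measure of positive dimension on the circle of directions. This consequence, and others concerning pinned distances, sum-product and self-affine sets, are derived from the discretized estimates in \cite[\S4]{CSWZ}. We do not repeat those deductions.

\subsection{Discretized formulations}

Fix $1\le k<d$, and put $m=d-k$ and $\delta=2^{-n}$. Let $\mathcal D_r(E)$ be the family of half-open dyadic cubes of side $r$ meeting $E$, and let $|E|_r$ be their number. Points of $\R^d$ are written $p=(X,Y)\in\R^k\times\R^m$. We identify the $k$-plane $\{(x,Ax+h):x\in\R^k\}$ with $(A,h)\in\R^{m\times k}\times\R^m$, and call $A$ its \emph{slope}. Matrices carry the Euclidean norm. A \emph{model hyperplane} is a set
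\[
H=\{A\in\R^{m\times k}: e\cdot Af=c\},
\]
where $e\in\R^m$ and $f\in\R^k$ are unit vectors and $c\in\R$. Note that $\dist(A,H)=|e\cdot Af-c|$, and that translates and dilates of model hyperplanes are model hyperplanes.

The next two definitions come from \cite{OS26,CSWZ}, where the slope is written $A=\theta^*$.

\begin{definition}[Configurations]
A \emph{configuration} $(P,\Th)$ consists of a nonempty set $P\subset\delta\Z^d\cap[0,1]^d$ and nonempty families $\Th(p)\subset\mathcal D_\delta([-1,1]^{m\times k})$, $p\in P$, called \emph{shadings}. An \emph{incidence} is a pair $(p,A)$ in which $p\in P$ and $A$ is the lower-left corner of a cube in $\Th(p)$. The \emph{Furstenberg set} of the configuration is the set of planes
\[
\mathcal F(P,\Th)=\{(A,Y-AX): ((X,Y),A)\text{ is an incidence}\}.
\]
\end{definition}

\begin{definition}[Spread-out families]\label{def:spread}
Let $s\in(0,1]$ and $C\ge1$. Given a finite family $\mathcal J'\subset\mathcal D_\delta(\R^{m\times k})$ and $\theta\in\bigcup\mathcal J'$, call a dyadic $r\in[\delta,1]$ \emph{$s$-singular for $(\mathcal J',\theta)$} if all points of $B(\theta,r)\cap\bigcup\mathcal J'$ are at distance less than $sr$ from a single model hyperplane. A nonempty finite family $\mathcal J$ is \emph{$(\delta,s,C)$-spread-out} if
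\[
|\mathcal J'|\le C2^{-sN}|\mathcal J|
\]
for all integers $N\ge0$ and all $\mathcal J'\subset\mathcal J$ such that, for each $\theta\in\bigcup\mathcal J'$, at least $N$ scales are $s$-singular for $(\mathcal J',\theta)$. We use the same term for a configuration all of whose shadings have this property.
\end{definition}

Recall that $P\subset\delta\Z^d$ is \emph{$(\delta,t,C)$-Frostman} if $|P\cap Q|\le Cr^t|P|$, and \emph{$(\delta,t,C)$-Katz--Tao} if $|P\cap Q|\le C(r/\delta)^t$, for all dyadic cubes $Q$ of side $r\in[\delta,1]$. Here is the main theorem of \cite{CSWZ}.

\begin{theorem}[{\cite[Theorem 1.6]{CSWZ}}]\label{thm:CSWZ}
Given $s\in(0,1]$, $t\in(0,d-k]$ and $\eta>0$, there is $\e>0$ with the following property for all small enough dyadic $\delta$. Let $(P,\Th)$ be a $(\delta,s,\delta^{-\e})$-spread-out configuration with $M\le|\Th(p)|<2M$ for all $p\in P$.
\begin{enumerate}
\item[(i)] If $P$ is $(\delta,t,\delta^{-\e})$-Frostman, then $|\mathcal F(P,\Th)|_\delta\ge\delta^{\eta-t}M$.
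\item[(ii)] If $P$ is $(\delta,t,\delta^{-\e})$-Katz--Tao, then $|\mathcal F(P,\Th)|_\delta\ge\delta^{\eta}|P|M$.
\end{enumerate}
\end{theorem}

We obtain both parts from an estimate for arbitrary $P$. Define
\[
K(P)=\max\bigl\{(\delta/r)^{m}|P\cap Q|: Q\text{ is a dyadic cube of side }r\in[\delta,1]\bigr\}\ge1.
\]

\begin{theorem}\label{thm:main}
There is $c_0=c_0(d)\ge1$ such that the following holds for $s\in(0,1]$, $\eta>0$ and dyadic $\delta\le\delta_0(d,s,\eta)$. For every $C\ge1$, every $(\delta,s,C)$-spread-out configuration satisfies
\[
|\mathcal F(P,\Th)|_\delta\ge\frac{\delta^{\eta}}{C^{c_0/s}K(P)}\sum_{p\in P}|\Th(p)|.
\]
\end{theorem}

In particular, Theorem \ref{thm:CSWZ} holds with $\e=s\eta/(12c_0)$. We also recover the projection theorem \cite[Theorem 1.7]{CSWZ}, which we state in the coordinates $\pi_A(X,Y)=Y-AX$.

\begin{corollary}\label{cor:proj}
Let $s\in(0,1]$, $\eta>0$ and $\e=s\eta/(12c_0)$, and let $\delta$ be small enough. Let $\Th\subset\mathcal D_\delta([-1,1]^{m\times k})$ be $(\delta,s,\delta^{-\e})$-spread-out, and let $P\subset\delta\Z^d\cap[0,1]^d$ be nonempty. Then all but at most $\delta^\e|\Th|$ of the cubes $J\in\Th$ satisfy
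\[
|\pi_A(P')|_\delta\ge\delta^\eta|P|/K(P)\qquad\text{for all }A\in J\text{ and }P'\subset P\text{ with }|P'|\ge\delta^\e|P|.
\]
\end{corollary}

\subsection{Proof strategy}

The only earlier proof of Theorem \ref{thm:CSWZ} that we know has two stages. In \cite{OS26}, product structure is found in an extremal counterexample to a sticky projection theorem. This contradicts an asymmetric sum-product estimate, which rests on the Balog--Szemer\'edi--Gowers theorem, the Pl\"unnecke--Ruzsa inequalities and Shmerkin's inverse theorem. A multiscale argument then gives the sticky Furstenberg estimate. In \cite{CSWZ}, stickiness is removed by repeatedly improving the exponent, through a case analysis of the branching functions of points and of slablets.

The following argument replaces both stages. Choose a random incidence, with point $p=(X,Y)$ and plane $\ell$. We need to show that the entropy of $p$ given $\ell$ is not much larger than $\log K(P)$. Condition on a \emph{box}, which specifies $X$ to accuracy $2^{-a}$, the slope to accuracy $2^{-b}$, and the height to accuracy about $2^{-a-b}$. After rescaling the box, the point becomes $(x,u)$ and the plane becomes $(\alpha,v)$, with $u=v+\alpha x$.

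Increasing $a$ reveals the point, and increasing $b$ reveals the plane. The first few digits of $\alpha$ have bounded entropy, so most increases of $a$ say almost nothing about them. The same goes for $x$ and $b$. Hence, in a typical box,
\[
\alpha\text{ is almost independent of }(x,u),\qquad x\text{ is almost independent of }(\alpha,v).
\]
Now slide the point along the plane from $x_0$ to $x_1$, tilt the plane from slope $\alpha_0$ to $\alpha_1$, slide back, and tilt back. The net effect is a vertical translation by $(\alpha_1-\alpha_0)(x_0-x_1)$, and the two independence statements show that it almost preserves the distribution of $u$.

If the points on a plane branch at level $a$, then usually $x_0\ne x_1$, and spread-outness makes these translations span $\R^m$. So the height has nearly full entropy. As $b$ runs from $0$ to $n-a$, the plane therefore reveals almost $m(n-a)$ bits about $p$. But a cube of side $2^{-a}$ contains at most $K(P)2^{m(n-a)}$ points. Choosing $a$ among the first few branching levels ensures that $\ell$ nearly determines this cube, and the theorem follows.

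Several of these ideas are borrowed. That product structure and non-commutativity force invariance is the principle of the high entropy method of Einsiedler and Katok \cite{EK}; Lemma \ref{lem:local} can be viewed as a finitary version for a Heisenberg-type group. Local product structure is also central to \cite{O24,OS23,OS26}. Our boxes are the phase space rectangles of Cohen, Pohoata and Zakharov \cite{CPZ}, and are close to the slablets of \cite{CSWZ}. Summing entropy over scales follows Hochman and Shmerkin \cite{HS}, and the passage from near-invariance to nearly full entropy is a theme of Hochman's inverse theorem \cite{Ho}. Finding approximate independence by telescoping entropies is a standard device; see for instance \cite{Tao}. What is new here is the observation that both independence statements hold at most scales in \emph{every} configuration, so that neither regularity nor extremality is needed.

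\subsection{Notation}

Logarithms are to base $2$. Constants implicit in $O(\cdot)$ and $\lesssim$ depend only on $d$, unless a subscript indicates otherwise. For a vector or matrix $z$ and $j\in\Z$, we write $[z]_j=2^{-j}\lfloor2^jz\rfloor$, with the floor taken in each coordinate. We abbreviate $X_a=[X]_a$ and $A_b=[A]_b$. The translate of a measure $\mu$ by $w$ is $\tau_w\mu$, and $\|\mu\|_1$ is the total variation norm.

\subsection{AI declaration}

The argument and the text of this paper were produced by an AI model.

\section{Entropy, branching and spread-out shadings}

Fix $s\in(0,1]$ and an even integer $T$ with
\begin{equation}\label{eq:T}
s2^{T/2}>d+2.
\end{equation}
At the end we will choose $T$ large in terms of $d,s,\eta$. We always assume that $n$ is large in terms of $d$ and $T$. The elements of
\[
\Lambda=T\Z\cap[0,n-T]
\]
are called \emph{levels}; there are at most $n/T$ of them. Fix also a $(\delta,s,C)$-spread-out configuration $(P,\Th)$.

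\subsection{Basic properties of entropy}

We write $\HH$ for Shannon entropy and $\II$ for mutual information. The facts below are standard; see \cite[Chapter 2 and Lemma 11.6.1]{CT}. The chain rule gives
\begin{equation}\label{eq:triangle}
\HH(U\mid W')\le\HH(U\mid W)+\HH(W\mid W').
\end{equation}
We say that $W'$ \emph{confines} $W$ if each value of $W'$ is compatible with $O(1)$ values of $W$. In that case $\HH(W\mid W')=O(1)$. If, in addition, $W$ agrees with a function of $W'$ outside an event of probability $\gamma$, then Fano's inequality gives
\begin{equation}\label{eq:fano}
\HH(W\mid W')\le\gamma\log\tfrac1\gamma+(1-\gamma)\log\tfrac1{1-\gamma}+O(\gamma)\lesssim\gamma^{1/2}.
\end{equation}
Finally, the inequalities of Pinsker and Jensen give
\begin{equation}\label{eq:pinsker}
\E\,\|\law(U\mid W,W')-\law(U\mid W')\|_1\lesssim\II(U;W\mid W')^{1/2}.
\end{equation}

\subsection{Uniformization}

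Let $\mathcal I_0$ be the set of incidences, so that $|\mathcal I_0|=\sum_p|\Th(p)|$. For an incidence $((X,Y),A)$, put
\[
\ell=(A,[Y-AX]_n).
\]
This map takes $|\mathcal F(P,\Th)|_\delta$ values. Since $Y\in\delta\Z^m$, the pair $(\ell,X)$ determines the incidence. We need a weak form of the usual uniformization of trees; compare \cite[Lemma 7.3]{OS23}.

\begin{lemma}\label{lem:uniform}
There is $\mathcal I\subset\mathcal I_0$ with $|\mathcal I|\ge(2T)^{-n/T}|\mathcal I_0|$ such that, for a uniformly random element of $\mathcal I$, each level $a\in\Lambda$ is of one of two kinds:
\begin{itemize}
\item \emph{rigid}: $X_{a+T}$ is a function of $(\ell,X_a)$;
\item \emph{branching}: given any value of $(\ell,X_a)$, every value of $X_{a+T}$ has probability less than $1/T$.
\end{itemize}
\end{lemma}

\begin{proof}
Go through the levels in decreasing order. At level $a$, group the surviving incidences into classes according to $(\ell,X_a)$. Call a class concentrated if at least a fraction $1/T$ of its members share a value of $X_{a+T}$. If the concentrated classes contain at least half of the survivors, keep the members with the most popular value of $X_{a+T}$ in each of them, and discard everything else. Otherwise, discard the concentrated classes. In both cases at least a fraction $1/(2T)$ survives, and level $a$ becomes rigid or branching. Later steps keep or discard whole classes of level $a$, so they preserve this property.
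\end{proof}

From now on, $(p,A)$ is a uniformly random element of $\mathcal I$, and $p=(X,Y)$. By the chain rule, if $0\le a\le n$ and at most $N$ branching levels are less than $a$, then
\begin{equation}\label{eq:few}
\HH(X_a\mid\ell)\lesssim T(N+1).
\end{equation}

\subsection{Spread-out shadings are rarely flat}

For $b\in\Lambda$, define
\[
\phi_b=\E\,\max_H\PP\bigl(\dist(A,H)\le2^{1-b-T}\bigm|p,A_b\bigr),
\]
where $H$ ranges over model hyperplanes. The next lemma is our only use of spread-outness in the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:flat}
We have
\[
T\sum_{b\in\Lambda}\phi_b\lesssim\frac1s\Bigl(\log C+\frac{n\log T}{T}\Bigr).
\]
\end{lemma}

\begin{proof}
For each $b\in\Lambda$ and each value of $(p,A_b)$, fix a maximizing hyperplane $H_b(p,A_b)$; for values of probability zero, fix any model hyperplane. Say that $b$ is a \emph{hit} for $(p,A)\in\mathcal I_0$ if $\dist(A,H_b(p,A_b))\le2^{1-b-T}$, and let $N(p,A)$ be the number of hits. Then $\E N=\sum_b\phi_b$.

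Fix $p\in P$. Label the cube of $\Th(p)$ with corner $A$ by its set of hits and by the parities $2^bA_b\bmod2$, $b\in\Lambda$. There are at most $2^{(km+1)n/T}$ labels. Let $\mathcal J'$ consist of the cubes with a given label, and let $\theta\in\bigcup\mathcal J'$. Suppose that $b$ is a hit for this label and that $r$ is dyadic with $2^{-b-T/2}\le r\le2^{-b-1}$.

Distinct dyadic cubes of side $2^{-b}$ with the same parities are at distance at least $2^{-b}$. So all cubes of $\mathcal J'$ meeting $B(\theta,r)$ have the same $A_b$. By \eqref{eq:T}, the distance from any of their points to $H_b(p,A_b)$ is at most
\[
2^{1-b-T}+d\delta\le(d+2)2^{-b-T}<sr.
\]
Thus $r$ is $s$-singular for $(\mathcal J',\theta)$. Each hit supplies $T/2$ such scales, and different hits supply different scales. Hence $|\mathcal J'|\le C2^{-sTN/2}|\Th(p)|$, where $N$ is the number of hits in the label.

Summing over the labels and over $p$, and using Jensen's inequality, we get
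\[
2^{sT\,\E N/2}\le\frac1{|\mathcal I|}\sum_{(p,A)\in\mathcal I_0}2^{sTN(p,A)/2}\le C\,2^{(km+1)n/T}(2T)^{n/T}.
\]
Taking logarithms completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Reduction to an estimate for heights}

The remaining parameters are functions of $T$:
\[
R=T^2,\qquad S=8R,\qquad L=2^S.
\]
For integers $a,b\ge0$, define
\[
Z_a=Y-A(X-X_a),\qquad Z_{a,b}=Y-A_b(X-X_a).
\]
These are the heights above $X_a$ of the planes through $p$ with slopes $A$ and $A_b$. They satisfy
\begin{equation}\label{eq:heights}
Z_{a,b}-Z_a=(A-A_b)(X-X_a)=O(2^{-a-b}).
\end{equation}
Since $Z_a=(Y-AX)+AX_a$, it follows that
\begin{equation}\label{eq:plane-knows}
(\ell,X_a)\text{ determines }Z_{a,b}\text{ up to an error }O(2^{-a-b})\quad\text{if }a+b\le n.
\end{equation}
We measure how far the height is from having full entropy by the deficit
\[
\Delta_{a,b}=mR-\HH\bigl([Z_{a,b}]_{a+b}\bigm|X_a,A_b,[Z_{a,b}]_{a+b-R}\bigr)\ge0.
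\]
Write $\Lambda_a=\{b\in\Lambda:a+b\le n\}$.

\begin{proposition}\label{prop:deficit}
Suppose that there are at least $3SL$ branching levels. Then some $a$ among the smallest $3SL$ of them satisfies
\[
\frac1R\sum_{b\in\Lambda_a}\Delta_{a,b}\lesssim\sum_{b\in\Lambda}\Bigl(\frac1T+\phi_b\Bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:deficit}]
We claim that
\begin{equation}\label{eq:goal}
\HH(p\mid\ell)\le\log K(P)+O\Bigl(\frac nT+T\sum_{b\in\Lambda}\phi_b\Bigr)+O_T(1).
\end{equation}
If there are fewer than $3SL$ branching levels, then $\HH(p\mid\ell)=\HH(X_n\mid\ell)=O_T(1)$ by \eqref{eq:few}. Otherwise, take $a$ from Proposition \ref{prop:deficit}, so that $\HH(X_a\mid\ell)=O_T(1)$. For $0\le b\le n-a$, put
\[
W_b=(X_a,A_b,[Z_{a,b}]_{a+b}),\qquad G(b)=\HH(p\mid W_b).
\]
By \eqref{eq:plane-knows}, the pair $(\ell,X_a)$ confines $W_b$. Also $W_b$ confines $[p]_a$, because $|Y-Z_{a,b}|\lesssim2^{-a}$. Using \eqref{eq:triangle} and the definition of $K(P)$, we obtain
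\begin{equation}\label{eq:G-bounds}
\HH(p\mid\ell)-O_T(1)\le G(b)\le\log K(P)+m(n-a)+O(1).
\end{equation}
This proves \eqref{eq:goal} if $n-a\le2R$, so assume that $n-a>2R$.

For $R\le b\le n-a$, let $W_b'=(X_a,A_b,[Z_{a,b}]_{a+b-R})$. This is a function of $W_b$, and $W_b$ is a function of $(p,W_b')$. Moreover $W_b'$ confines $W_{b-R}$, by \eqref{eq:heights}. The chain rule and \eqref{eq:triangle} give
\begin{equation}\label{eq:G-step}
G(b)+mR-\Delta_{a,b}=\HH(p\mid W_b')\le G(b-R)+O(1).
\end{equation}
The set $\Lambda_a$ splits into $T$ progressions of step $R$. By Proposition \ref{prop:deficit}, the deficits along one of them sum to $O(n/T+T\sum_b\phi_b)$. This progression runs from some $b_0<R$ to some $b_1>n-a-2R$. Summing \eqref{eq:G-step} along it yields
\[
G(b_1)\le G(b_0)-m(n-a-3R)+O\Bigl(\frac nT+T\sum_{b\in\Lambda}\phi_b\Bigr).
\]
Together with \eqref{eq:G-bounds}, this proves \eqref{eq:goal}.

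Now $\log|\mathcal F(P,\Th)|_\delta\ge\HH(\ell)=\log|\mathcal I|-\HH(p\mid\ell)$. By \eqref{eq:goal} and Lemmas \ref{lem:uniform} and \ref{lem:flat}, there is $c_0=c_0(d)\ge1$ such that
\[
\log|\mathcal F(P,\Th)|_\delta\ge\log\frac{|\mathcal I_0|}{K(P)}-\frac{c_0}{s}\Bigl(\log C+\frac{n\log T}{T}\Bigr)-O_T(1).
\]
Choose $T$ so that $c_0\log T/(sT)\le\eta/2$, and then take $n$ so large that the $O_T(1)$ term is at most $\eta n/2$.
\end{proof}

\subsection{Independence forces full entropy}

The next lemma contains the commutator argument. It does not refer to the configuration.

\begin{lemma}\label{lem:local}
Let $x\in[0,1]^k$, $\alpha\in[0,1]^{m\times k}$ and $u,v\in\R^m$ be random variables taking finitely many values. Put
\begin{align*}
\gamma&=\max_{c\in\R^k}\PP\bigl(|x-c|\le2^{-T}\bigr)+\max_H\PP\bigl(\dist(\alpha,H)\le2^{-T}\bigr),\\
\rho&=\E|u-v-\alpha x|+\bigl(\II(\alpha;x,u)+\II(x;\alpha,v)\bigr)^{1/2},
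\end{align*}
where $H$ ranges over model hyperplanes. Then
\[
m-\frac1R\,\HH\bigl([u]_0\bigm|[u]_{-R}\bigr)\lesssim\frac1T+\gamma+2^R\rho.
\]
\end{lemma}

\begin{proof}
For a signed measure $\mu$ on $\R^m$, let $\|\mu\|$ be the supremum of $\int\psi\,d\mu$ over $1$-Lipschitz functions $\psi$ with $|\psi|\le1$. This norm is translation invariant and is at most $\|\mu\|_1$.

\smallskip
\textbf{(a) Almost invariance.}
Let $\mu_x=\law(u\mid x)$ and $\nu_\alpha=\law(v\mid\alpha)$, and put
\[
g(x,\alpha)=\|\mu_x-\tau_{\alpha x}\nu_\alpha\|\le2.
\]
Consecutive terms of the list
\[
\mu_x,\qquad\law(u\mid x,\alpha),\qquad\tau_{\alpha x}\law(v\mid x,\alpha),\qquad\tau_{\alpha x}\nu_\alpha
\]
are at expected distance $O(\rho)$. For the first and last pairs this follows from \eqref{eq:pinsker}, since $\II(\alpha;u\mid x)$ and $\II(x;v\mid\alpha)$ are at most $\rho^2$. For the middle pair it follows from $\E|u-v-\alpha x|\le\rho$. Hence $\E g(x,\alpha)\lesssim\rho$.

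Let $x_0,x_1$ be copies of $x$ and $\alpha_0,\dots,\alpha_m$ copies of $\alpha$, all independent. As $\II(x;\alpha)\le\rho^2$, the law of $(x,\alpha)$ is within $O(\rho)$ of the product of its marginals in total variation. So $\E g(x_i,\alpha_j)\lesssim\rho$ for all $i,j$. By the triangle inequality,
\[
\|\mu_{x_0}-\tau_{\alpha_j(x_0-x_1)}\mu_{x_1}\|\le g(x_0,\alpha_j)+g(x_1,\alpha_j).
\]
Set $w_j=(\alpha_j-\alpha_0)(x_0-x_1)$. Comparing the indices $j$ and $0$ in the last display, we find
\begin{equation}\label{eq:invariance}
\E\,\|\mu_{x_0}-\tau_{w_j}\mu_{x_0}\|\lesssim\rho,\qquad1\le j\le m.
\end{equation}

\smallskip
\textbf{(b) The translations span.}
We have $|x_0-x_1|>2^{-T}$ with probability at least $1-\gamma$. Fix such $x_0,x_1$, and let $f=(x_0-x_1)/|x_0-x_1|$. Given also $\alpha_0,\dots,\alpha_{j-1}$, choose a unit vector $e\in\R^m$ orthogonal to $w_1,\dots,w_{j-1}$. With conditional probability at least $1-\gamma$ we have $|e\cdot\alpha_jf-e\cdot\alpha_0f|>2^{-T}$, and then $|e\cdot w_j|>2^{-2T}$.

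Therefore, on an event $\Omega$ of probability at least $1-(m+1)\gamma$, the matrix $D$ with columns $w_1,\dots,w_m$ has $|\det D|\ge2^{-2mT}$. Its entries are $O(1)$, so on $\Omega$ we have $|Dh|\gtrsim2^{-2mT}|h|$ for all $h$. In particular, a ball of radius $O(1)$ contains $Dh$ for only $O(2^{2m^2T})$ vectors $h\in\Z^m$.

\smallskip
\textbf{(c) Entropy.}
Let $\lambda=T2^{2m^2T}$. Call a dyadic unit cube $Q$ \emph{heavy} if
\[
\PP(u\in Q)>\lambda2^{-mR}\,\PP(u\in\widehat Q),
\]
where $\widehat Q$ is the dyadic cube of side $2^R$ containing $Q$. Each $\widehat Q$ contains at most $2^{mR}/\lambda$ heavy cubes. Let $E$ be the union of the heavy cubes, and let $\psi=\max\{0,1-\dist(\cdot,E)\}$, with $\psi=0$ if $E$ is empty.

Let $\Gamma=\{0,\dots,2^R-1\}^m$. For any $z\in\R^m$, the set $z+D\Gamma$ has diameter $O(2^R)$, so it comes within distance $1$ of only $O(2^{mR}/\lambda)$ heavy cubes. By (b), on $\Omega$ the average of $\psi(z+Dh)$ over $h\in\Gamma$ is $O(2^{2m^2T}/\lambda)=O(1/T)$. Translation by $Dh$ is a composition of fewer than $2^R$ translations by each $w_j$. Thus, on $\Omega$,
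\[
\int\psi\,d\mu_{x_0}\le O(1/T)+2^R\sum_{j=1}^m\|\mu_{x_0}-\tau_{w_j}\mu_{x_0}\|.
\]
Off $\Omega$ the integral is at most $1$. Taking expectations and using \eqref{eq:invariance},
\[
\PP(u\in E)\le\E\int\psi\,d\mu_{x_0}\lesssim\frac1T+\gamma+2^R\rho.
\]
When $u\notin E$, the conditional probability of $[u]_0$ given $[u]_{-R}$ is at most $\lambda2^{-mR}$. Hence
\[
\HH\bigl([u]_0\bigm|[u]_{-R}\bigr)\ge mR\,\PP(u\notin E)-\log\lambda.
\]
Since $\log\lambda\lesssim T=R/T$, the lemma follows.
\end{proof}

\subsection{Boxes and independence at most scales}

To avoid boundary effects, we round heights in a randomly shifted grid. Let $\zeta$ be uniform in $[0,2^S)^m$ and independent of $(p,A)$, and write $\langle z\rangle_j=[z+\zeta]_j$. All entropies involving these roundings will be conditioned on $\zeta$.

\begin{lemma}\label{lem:rounding}
Let $j\ge-S$, let $z\in\R^m$ be a function of $(p,A)$, and let $z'$ be any random vector with $|z-z'|\lesssim2^{-j-S}$. Then
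\[
\PP\bigl(\langle z\rangle_j\ne\langle z'\rangle_j\bigr)\lesssim2^{-S},\qquad\HH\bigl(\langle z\rangle_j\bigm|z',\zeta\bigr)\lesssim2^{-S/2}.
\]
\end{lemma}

\begin{proof}
The roundings can differ only if $z+\zeta$ is within $O(2^{-j-S})$ of the boundary of its dyadic cube of side $2^{-j}$. This has probability $O(2^{-S})$, since $z+\zeta$ is uniform modulo $2^{-j}\Z^m$. The pair $(z',\zeta)$ confines $\langle z\rangle_j$, so \eqref{eq:fano} gives the second bound.
\end{proof}

For $a,b\ge0$, the \emph{box} of the incidence is
\[
\B_{a,b}=\bigl(\zeta,\ X_a,\ A_b,\ \langle Z_{a,b}\rangle_{a+b-S}\bigr).
\]
It determines $Z_{a,b}$ up to an error $O(2^{S-a-b})$. The \emph{local coordinates} at $(a,b)$ are
\begin{align*}
x&=2^a(X_{a+S}-X_a),&u&=2^{a+b}\langle Z_{a,b}\rangle_{a+b+S},\\
\alpha&=2^b(A_{b+S}-A_b),&v&=2^{a+b}\langle Z_a\rangle_{a+b+S}.
\end{align*}
Note that $x$ does not depend on $b$, that $\alpha$ does not depend on $a$, and that both have entropy $O(S)$. By \eqref{eq:heights},
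\begin{equation}\label{eq:local-incidence}
|u-v-\alpha x|\lesssim2^{-S}.
\end{equation}
Using the local coordinates at $(a,b)$, put
\[
I_{a,b}=\II(\alpha;x,u\mid\B_{a,b})+\II(x;\alpha,v\mid\B_{a,b}).
\]

\begin{lemma}\label{lem:independence}
Let $0\le a_1<\dots<a_L$ be integers with gaps at least $3S$. Then some $a\in\{a_1,\dots,a_L\}$ satisfies
\[
\sum_{b\in\Lambda}I_{a,b}\lesssim2^{-S/2}|\Lambda|.
\]
\end{lemma}

\begin{proof}
Let $a'\ge a+3S$. The box $\B_{a',b}$ determines $\zeta$, $X_a$, $A_b$ and $x$. It also determines $Z_{a,b}=Z_{a',b}-A_b(X_{a'}-X_a)$ up to an error $O(2^{-a-b-2S})$. Lemma \ref{lem:rounding}, with $j=a+b\pm S$, gives $\HH(\B_{a,b},x,u\mid\B_{a',b})\lesssim2^{-S/2}$. So by \eqref{eq:triangle},
\begin{equation}\label{eq:telescope-a}
\II(\alpha;x,u\mid\B_{a,b})\le\HH(\alpha\mid\B_{a,b})-\HH(\alpha\mid\B_{a',b})+O(2^{-S/2}).
\end{equation}

Similarly, $\B_{a,b+3S}$ determines $\zeta$, $X_a$, $A_b$ and $\alpha$. By \eqref{eq:heights}, it determines $Z_a$ up to an error $O(2^{-a-b-2S})$, and $Z_{a,b}$ up to an error $O(2^{-a-b})$. Lemma \ref{lem:rounding} gives $\HH(\B_{a,b},\alpha,v\mid\B_{a,b+3S})\lesssim2^{-S/2}$, and so
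\begin{equation}\label{eq:telescope-b}
\II(x;\alpha,v\mid\B_{a,b})\le\HH(x\mid\B_{a,b})-\HH(x\mid\B_{a,b+3S})+O(2^{-S/2}).
\end{equation}

Put $a_{L+1}=a_L+3S$. For fixed $b$, sum \eqref{eq:telescope-a} over $(a,a')=(a_i,a_{i+1})$, $1\le i\le L$. The entropy differences telescope, and their sum is at most $O(S)$. For fixed $a=a_i$, sum \eqref{eq:telescope-b} over $b\in\Lambda$. Since $T$ divides $3S$, all but at most $3S/T$ of the positive entropy terms cancel, leaving at most $O(S^2)$. Therefore
\[
\frac1{L|\Lambda|}\sum_{i=1}^L\sum_{b\in\Lambda}I_{a_i,b}\lesssim\frac SL+\frac{S^2}{|\Lambda|}+2^{-S/2}\lesssim2^{-S/2},
\]
because $L=2^S$ and $n$ is large in terms of $T$. Choose the $a_i$ with the smallest inner sum.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{prop:deficit}}

It remains to apply Lemma \ref{lem:local} inside the boxes.

\begin{proof}[Proof of Proposition \ref{prop:deficit}]
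Among the smallest $3SL$ branching levels, select every $(3S)$-th one, and let $a$ be the level provided by Lemma \ref{lem:independence}. Fix $b\in\Lambda_a$ and write $\B=\B_{a,b}$. Let $\gamma(\B)$ and $\rho(\B)$ be the quantities in Lemma \ref{lem:local} for the conditional law of $(x,\alpha,u,v)$ given $\B$. By \eqref{eq:local-incidence} and Jensen's inequality,
\begin{equation}\label{eq:rho}
\E\rho(\B)\lesssim2^{-S}+I_{a,b}^{1/2}.
\end{equation}
We claim that
\begin{equation}\label{eq:gamma}
\E\gamma(\B)\lesssim\frac1T+\phi_b.
\end{equation}

For the first term of $\gamma(\B)$, let $c(\B)$ be a maximizing center, and define $c$ to be $0$ at values that $\B$ does not take. By \eqref{eq:plane-knows} and Lemma \ref{lem:rounding}, the box $\B$ agrees with a function $\B'$ of $(\ell,X_a,\zeta)$ outside an event of probability $O(2^{-S})$. Given $(\ell,X_a,\zeta)$, the condition $|x-c(\B')|\le2^{-T}$ leaves $O(1)$ possible values of $X_{a+T}$. Since $a$ is a branching level,
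\[
\PP\bigl(|x-c(\B)|\le2^{-T}\bigr)\le\PP\bigl(|x-c(\B')|\le2^{-T}\bigr)+O(2^{-S})\lesssim\frac1T.
\]

For the second term, $\dist(\alpha,H)\le2^{-T}$ implies
\[
\dist(A,A_b+2^{-b}H)\le2^{-b-T}+d2^{-b-S}\le2^{1-b-T}.
\]
The box $\B$ is a function of $(p,A_b,\zeta)$, hence so is the maximizing hyperplane. As $\zeta$ is independent of $(p,A)$, the second term has expectation at most $\phi_b$. This proves \eqref{eq:gamma}.

For fixed $\zeta$, the roundings $\langle z\rangle_j$ and $[z]_j$ confine each other. Consequently,
\[
\HH\bigl([u]_0\bigm|[u]_{-R},\B\bigr)
=\HH\bigl(\langle Z_{a,b}\rangle_{a+b}\bigm|\zeta,X_a,A_b,\langle Z_{a,b}\rangle_{a+b-R}\bigr)
\le mR-\Delta_{a,b}+O(1).
\]
Apply Lemma \ref{lem:local} in each box and take expectations. By \eqref{eq:rho} and \eqref{eq:gamma},
\[
\frac{\Delta_{a,b}}R\lesssim\frac1T+\phi_b+2^RI_{a,b}^{1/2}.
\]
Finally, Lemma \ref{lem:independence} and the Cauchy--Schwarz inequality give
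\[
2^R\sum_{b\in\Lambda}I_{a,b}^{1/2}\lesssim2^{R-S/4}|\Lambda|=2^{-R}|\Lambda|\le\frac{|\Lambda|}T.
\]
Summing over $b\in\Lambda_a$ proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:CSWZ} and Corollary \ref{cor:proj}}

In both proofs, $\e=s\eta/(12c_0)$.

\begin{proof}[Proof of Theorem \ref{thm:CSWZ}]
Since $t\le m$, we have $(\delta/r)^m\le(\delta/r)^t$ for $r\ge\delta$. So $K(P)\le\delta^{t-\e}|P|$ in case (i), and $K(P)\le\delta^{-\e}$ in case (ii). Apply Theorem \ref{thm:main} with $\eta/2$ in place of $\eta$ and $C=\delta^{-\e}$. Both bounds follow, because $\sum_p|\Th(p)|\ge|P|M$ and $\eta/2+c_0\e/s+\e<\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:proj}]
We use the standard deduction, as in \cite{CSWZ}. Suppose that the conclusion fails for more than $\delta^\e|\Th|$ cubes $J$, and choose witnesses $A_J\in J$ and $P_J\subset P$ for each of them. Let $\Th(p)$ consist of those $J$ for which $p\in P_J$. Then $\sum_p|\Th(p)|\ge\delta^{2\e}|P||\Th|$.

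Let $P_0$ be the set of $p$ with $|\Th(p)|\ge\frac12\delta^{2\e}|\Th|$. These points account for at least half of the sum, and their shadings are $(\delta,s,2\delta^{-3\e})$-spread-out by Definition \ref{def:spread}. Let $\mathcal F$ be the Furstenberg set of the resulting configuration on $P_0$. Since $K(P_0)\le K(P)$, Theorem \ref{thm:main} with $\eta/2$ in place of $\eta$ gives
\[
\delta^{\eta/2+3c_0\e/s+2\e}\,\frac{|P||\Th|}{K(P)}\lesssim_s|\mathcal F|_\delta\lesssim\sum_J|\pi_{A_J}(P_J)|_\delta\le\delta^\eta\,\frac{|P||\Th|}{K(P)}.
\]
The exponent on the left is at most $11\eta/12$, so this fails for small $\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CPZ}
Alex Cohen, Cosmin Pohoata, and Dmitrii Zakharov.
\newblock Lower bounds for incidences.
\newblock arXiv:2409.07658, 2024.

\bibitem{CSWZ}
Alex Cohen, Pablo Shmerkin, Hong Wang, and Dmitrii Zakharov.
\newblock Spread-out {F}urstenberg sets {II}: general configurations and fractal restricted projections.
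\newblock arXiv:2610.13682, 2026.

\bibitem{CT}
Thomas~M. Cover and Joy~A. Thomas.
\newblock {\em Elements of information theory}.
\newblock Wiley-Interscience, Hoboken, NJ, second edition, 2006.

\bibitem{EK}
Manfred Einsiedler and Anatole Katok.
\newblock Invariant measures on {$G/\Gamma$} for split simple {L}ie groups {$G$}.
\newblock {\em Comm. Pure Appl. Math.}, 56(8):1184--1221, 2003.

\bibitem{Ho}
Michael Hochman.
\newblock On self-similar sets with overlaps and inverse theorems for entropy.
\newblock {\em Ann. of Math. (2)}, 180(2):773--822, 2014.

\bibitem{HS}
Michael Hochman and Pablo Shmerkin.
\newblock Local entropy averages and projections of fractal measures.
\newblock {\em Ann. of Math. (2)}, 175(3):1001--1059, 2012.

\bibitem{KM}
Robert Kaufman and Pertti Mattila.
\newblock Hausdorff dimension and exceptional sets of linear transformations.
\newblock {\em Ann. Acad. Sci. Fenn. Ser. A I Math.}, 1(2):387--392, 1975.

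\bibitem{O24}
Tuomas Orponen.
\newblock On the projections of {A}hlfors regular sets in the plane.
\newblock arXiv:2410.06872, 2024.

\bibitem{OS23}
Tuomas Orponen and Pablo Shmerkin.
\newblock On the {H}ausdorff dimension of {F}urstenberg sets and orthogonal projections in the plane.
\newblock {\em Duke Math. J.}, 172(18):3559--3632, 2023.

\bibitem{OS26}
Tuomas Orponen and Pablo Shmerkin.
\newblock Spread-out {F}urstenberg sets {I}: the sticky case.
\newblock arXiv:2610.13677, 2026.

\bibitem{RW}
Kevin Ren and Hong Wang.
\newblock Furstenberg sets estimate in the plane.
\newblock arXiv:2308.08819, 2023.

\bibitem{Tao}
Terence Tao.
\newblock Szemer\'edi's regularity lemma revisited.
\newblock {\em Contrib. Discrete Math.}, 1(1):8--28, 2006.

\end{thebibliography}

\end{document}
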